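\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ihom}{\mathsf{hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\fpmod}{mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Surjectivity via Brown representability]{Surjectivity in tensor triangular geometry via Brown representability}
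\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Barthel, Castellana, Heard and Sanders that a jointly nil-conservative family of geometric functors is jointly surjective on Balmer spectra. One application of Brown representability replaces the theory of homological residue fields and homological support. The same construction also proves the homological form of their theorem.
\end{abstract}

\maketitle

\setcounter{section}{1}

\subsection*{Introduction}

To compute the Balmer spectrum of a tensor triangulated category, one usually begins by finding enough functors out of it to account for all of its primes. Barthel, Castellana, Heard and Sanders \cite{BCHS24} showed that a family of geometric functors, finite or not, is large enough as soon as it detects the vanishing of weak rings. Their result complements Balmer's earlier criterion \cite{Bal18} for a single functor.

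The argument in \cite{BCHS24} is brief, but it rests on the substantial theory of \cite{BKS19,Bal20a,Bal20b}. It lifts a prime to a maximal Serre ideal in a module category, takes the pure-injective object given by an injective hull in the associated Gabriel quotient, and then applies the main theorems on homological support. We know of no earlier proof of the general case that avoids this theory.

In this note we give a proof that uses none of it. We show that any set of maps out of the unit whose finite tensor products are nonzero can be made to factor the unit of a single nonzero ring. That ring is the endomorphism object of a Brown--Comenetz dual. The surjectivity theorem then follows from finite localization and the existence lemma for prime ideals. No enhancement and no hypothesis on the spectrum is needed. The entire argument consists of Lemma~\ref{lem:ring} and the two paragraphs after its proof.

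At the end we use the same lemma to recover the companion result of \cite{BCHS24} on homological spectra, again without residue fields, pure-injective objects or support theory.

\subsection*{Results and proofs}

The letters $\cat T$, $\cat S$ and $\cat S_i$ denote rigidly-compactly generated tensor triangulated (tt) categories. We write $\cat T^c$ for the subcategory of compact objects, $\ihom$ for the internal hom, and $c^\vee$ for the dual of $c\in\cat T^c$. A \emph{geometric functor} $f^*\colon\cat T\to\cat S$ is a tt-functor that preserves coproducts. The induced map $\Spc(\cat S^c)\to\Spc(\cat T^c)$ sends a prime to its preimage.

By a \emph{ring} we mean a monoid in $(\cat T,\otimes,\unit)$, not necessarily commutative. For instance, $\ihom(x,x)$ is a ring for every object $x$, with unit adjoint to $\mathrm{id}_x$. In particular $c^\vee\otimes c$ is a ring for compact $c$. A tensor product of rings is a ring, whose unit is the tensor product of the units, and a ring is zero if and only if its unit is zero.

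\begin{Def}
A \emph{weak ring} is an object $R$ with a map $u\colon\unit\to R$ for which $R\otimes u$ is a split monomorphism. Every ring is a weak ring. As in \cite{BCHS24}, a family of geometric functors $\{f_i^*\colon\cat T\to\cat S_i\}_{i\in I}$ is called \emph{jointly nil-conservative} if for each nonzero weak ring $R\in\cat T$ there is an $i\in I$ with $f_i^*(R)\neq0$.
\end{Def}

\begin{Thm}[{\cite[Theorem 1.4]{BCHS24}}]\label{thm:main}
For every jointly nil-conservative family of geometric functors $\{f_i^*\colon\cat T\to\cat S_i\}_{i\in I}$, the map
\[
\varphi\colon\bigsqcup_{i\in I}\Spc(\cat S_i^c)\to\Spc(\cat T^c)
\]
is surjective.
\end{Thm}

\begin{Rem}
The original proof uses the pure-injective weak rings $E_{\cat B}$ of \cite[Section 3]{BKS19}, the surjectivity and naturality of the map from the homological spectrum to the Balmer spectrum (\cite[Corollary 3.9]{Bal20a}, \cite[Theorem 5.10]{Bal20b}), the agreement of two homological supports on weak rings \cite[Theorem 4.7]{Bal20b}, and the computation of the homological support of $f_*(\unit)$ \cite[Theorem 5.12]{Bal20b}. Two other approaches are indicated in \cite{BCHS24}, one for finite $I$ and one for weakly noetherian $\Spc(\cat T^c)$. The later description of the image of a map on spectra by Balmer and Sanders \cite[Section 2]{BS25} also goes through homological residue fields. Our proof uses only the following three standard facts.
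\end{Rem}

\begin{Rec}\label{rec:inputs}
\leavevmode
\begin{enumerate}
\item \emph{Brown representability} \cite[Theorem 3.1]{Nee96}. A cohomological functor $\cat T^{\mathrm{op}}\to\mathrm{Ab}$ that takes coproducts to products is representable.
\item \emph{Finite localization} (\cite[Theorem 4.1]{BF11}, \cite[Lemma 2.2]{Nee92}). For every thick ideal $\cat P\subseteq\cat T^c$ there is a ring $L\in\cat T$ with $L\otimes L\simeq L$ and $\cat P=\{c\in\cat T^c\mid L\otimes c=0\}$.
\item \emph{Existence of primes} \cite[Lemma 2.2]{Bal05}. In an essentially small tt-category, a thick ideal that is disjoint from a $\otimes$-multiplicative class of objects is contained in a prime that is still disjoint from that class.
\end{enumerate}
\end{Rec}

\begin{Lem}\label{lem:ring}
Let $\{\eta_a\colon\unit\to t_a\}_{a\in A}$ be a set of maps in $\cat T$. Suppose that
\[
\eta_{a_1}\otimes\cdots\otimes\eta_{a_n}\neq0
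\]
for all $n\geq0$ and all $a_1,\dots,a_n\in A$, where repetitions are allowed and the empty product is $\mathrm{id}_{\unit}$. Then there is a nonzero ring $R\in\cat T$ whose unit factors through each $\eta_a$.
\end{Lem}

\begin{proof}
For a finite subset $F\subseteq A\times\mathbb N$, put $t_F=\bigotimes_{(a,n)\in F}t_a$. Inserting the maps $\eta_a$ in the new factors gives transition maps $t_F\to t_G$ for $F\subseteq G$. Define
\[
H(x)=\colim_F\Hom(\unit,t_F\otimes x)\qquad(x\in\cat T).
\]
The colimit is filtered and $\unit$ is compact, so $H$ is homological and preserves coproducts. By Brown representability there are an object $E\in\cat T$ and a natural isomorphism
\begin{equation}\label{eq:E}
\Hom(x,E)\cong\Hom_{\mathbb Z}(H(x),\mathbb Q/\mathbb Z).
\end{equation}
The hypothesis says that the class of $\mathrm{id}_{\unit}$ in $H(\unit)$ is nonzero. Hence $E\neq0$, and so the ring $R=\ihom(E,E)$ has nonzero unit $u\colon\unit\to R$.

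Fix $a\in A$ and let $\xi\colon w\to\unit$ be the fiber of $\eta_a$. Given $F$, choose $n$ with $(a,n)\notin F$ and put $G=F\cup\{(a,n)\}$. Up to reordering the factors, the composite
\[
t_F\otimes w\otimes E\xrightarrow{\;t_F\otimes\xi\otimes E\;}t_F\otimes E\longrightarrow t_G\otimes E
\]
is $t_F\otimes(\eta_a\circ\xi)\otimes E=0$. Therefore $H(\xi\otimes E)=0$. By \eqref{eq:E}, precomposition with $\xi\otimes E$ kills $\mathrm{id}_E$, that is, $\xi\otimes E=0$. The adjoint of $\xi\otimes E\colon w\otimes E\to E$ is $u\circ\xi\colon w\to R$. So $u\circ\xi=0$, and $u$ factors through $\eta_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cat P\in\Spc(\cat T^c)$ and let $L$ be as in Recollection~\ref{rec:inputs}(b). For $s\in\cat T^c\smallsetminus\cat P$, consider the ring
\[
R_s=L\otimes s^\vee\otimes s.
\]
It is nonzero, because $L\otimes s\neq0$ is a retract of $R_s\otimes s$. Since $\cat P$ is prime and $R_s\otimes R_{s'}\simeq R_{s\otimes s'}$ as objects, every finite tensor product of these rings is nonzero, and so has nonzero unit. Apply Lemma~\ref{lem:ring} to the units $\unit\to R_s$, taking one $s$ from each isomorphism class. We obtain a nonzero ring $R$ whose unit factors through every $R_s$.

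By nil-conservativity, some member $f^*\colon\cat T\to\cat S$ of the family has $f^*(R)\neq0$. The unit of the ring $f^*(R)$ is then nonzero and factors through every $f^*(R_s)$. Hence $f^*(L)\otimes f^*(s)\neq0$ for all $s\in\cat T^c\smallsetminus\cat P$. The thick ideal
\[
\{c\in\cat S^c\mid f^*(L)\otimes c=0\},
\]
which contains $f^*(\cat P)$, is therefore disjoint from the $\otimes$-multiplicative class $f^*(\cat T^c\smallsetminus\cat P)$. By Recollection~\ref{rec:inputs}(c), some $\cat Q\in\Spc(\cat S^c)$ contains $f^*(\cat P)$ and is disjoint from $f^*(\cat T^c\smallsetminus\cat P)$. This says that $\varphi(\cat Q)=\cat P$.
\end{proof}

\begin{Rem}
The ring $R$ stands in for the tensor product of all the $R_s$. The axioms of a triangulated category do not provide that colimit, but they do provide the homology theory $H$ it would define, and this is enough.

The ingredients are borrowed. Telescopes of tensor powers are familiar from the nilpotence theorems of \cite{HS98}, and \eqref{eq:E} is the duality of Brown and Comenetz \cite{BC76}. The use of the rings $s^\vee\otimes s$ together with Recollection~\ref{rec:inputs}(c) to prove surjectivity goes back to \cite{Bal18}. The strategy of testing the family on one weak ring for each prime is that of \cite{BCHS24}, with $R$ in place of $E_{\cat B}$. For categories with an enhancement, structured versions of $E_{\cat B}$ have been constructed by Barthel, Hyslop and Ramzi \cite{BHR26}. What we add is Lemma~\ref{lem:ring} as a direct source of test rings.
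\end{Rem}

\begin{Rem}
The proof never uses that $f^*$ preserves coproducts or that $\cat S$ is compactly generated. It therefore shows the following. Let $F_i\colon\cat T\to\cat D_i$ be tt-functors to arbitrary tt-categories, and let $\cat K_i\subseteq\cat D_i$ be essentially small tt-subcategories containing $F_i(\cat T^c)$. If no nonzero ring in $\cat T$ is killed by all the $F_i$, then $\bigsqcup_i\Spc(\cat K_i)\to\Spc(\cat T^c)$ is surjective.
\end{Rem}

In \cite{BCHS24}, Theorem~\ref{thm:main} is deduced from a statement about homological spectra. We did not need that statement, but it also follows from Lemma~\ref{lem:ring}.

\begin{Rec}
Let $\cat K$ be an essentially small rigid tt-category. The finitely presented additive functors $\cat K^{\mathrm{op}}\to\mathrm{Ab}$ form an abelian category $\fpmod\cat K$ with a right exact tensor product. The Yoneda embedding $c\mapsto\hat c$ is homological and symmetric monoidal, and each $\hat c$ is flat; see \cite[Section 2]{Bal20a}. Every object of $\fpmod\cat K$ is the cokernel of a map of representables, and hence, by rotating a triangle, the image of such a map. The \emph{homological spectrum} $\Spc^h(\cat K)$ is the set of maximal proper Serre $\otimes$-ideals of $\fpmod\cat K$. A geometric functor $f^*\colon\cat T\to\cat S$ induces an exact tensor functor $\fpmod\cat T^c\to\fpmod\cat S^c$ that agrees with $f^*$ on representables. The map $\Spc^h(\cat S^c)\to\Spc^h(\cat T^c)$ is defined by taking preimages under this functor \cite[Section 5]{Bal20b}.
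\end{Rec}

\begin{Thm}[{\cite[Theorem 1.9]{BCHS24}}]\label{thm:homological}
For a family of geometric functors $\{f_i^*\colon\cat T\to\cat S_i\}_{i\in I}$, joint nil-conservativity is equivalent to the surjectivity of
\[
\varphi^h\colon\bigsqcup_{i\in I}\Spc^h(\cat S_i^c)\to\Spc^h(\cat T^c).
\]
\end{Thm}

To prove this, we translate Serre ideals into maps out of the unit. Call a class of maps $\eta\colon\unit\to c$ in $\cat K$ \emph{admissible} if it contains no zero map and, up to isomorphism, contains $\mathrm{id}_{\unit}$ and is closed under tensor products. For a Serre $\otimes$-ideal $\cat B\subseteq\fpmod\cat K$, put
\[
\Mono(\cat B)=\{\eta\colon\unit\to c\text{ in }\cat K\mid\ker\hat\eta\in\cat B\}.
\]
The proof of part (b) below follows \cite[Lemma 4.17]{BKS19} and the proof of \cite[Theorem 4.1]{Bal20a}, which treat the tensor powers of one map.

\begin{Lem}\label{lem:serre}
Let $\cat B$ and $\cat B'$ be proper Serre $\otimes$-ideals of $\fpmod\cat K$.
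\begin{enumerate}
\item The class $\Mono(\cat B)$ is admissible.
\item Every admissible class $U$ lies in $\Mono(\cat C)$ for some $\cat C\in\Spc^h(\cat K)$.
\item If $\Mono(\cat B)\subseteq\Mono(\cat B')$, then $\cat B\subseteq\cat B'$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The identity has kernel $0\in\cat B$, and a zero map has kernel $\hat{\unit}\notin\cat B$. Maps with kernel in $\cat B$ are closed under composition and under tensoring with a flat object $\hat c$. Now use $\eta\otimes\eta'=(c\otimes\eta')\circ\eta$, where $c$ is the target of $\eta$.

(b) Let $\cat N$ consist of the $M\in\fpmod\cat K$ such that $M\otimes\hat\eta=0$ for some $\eta\in U$. It is closed under tensoring with any object, under quotients and, by flatness, under subobjects. Suppose that $0\to M'\to M\to M''\to0$ is exact, with $M'\otimes\hat\eta'=0$ and $M''\otimes\hat\eta''=0$ for some $\eta',\eta''\in U$. Then $M\otimes\hat\eta''$ factors through $M'\otimes\hat c''$, where $c''$ is the target of $\eta''$, and so $M\otimes\hat\eta''\otimes\hat\eta'=0$. Thus $\cat N$ is a Serre $\otimes$-ideal. It does not contain $\hat{\unit}$, so by Zorn's lemma it lies in some $\cat C\in\Spc^h(\cat K)$.

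Let $\eta\colon\unit\to c$ be in $U$ and put $N=\ker\hat\eta$. The composite of $N\otimes\hat\eta$ with the monomorphism $N\otimes\hat c\to\hat c$ is the restriction of $\hat\eta$ to $N$, which is zero. Hence $N\otimes\hat\eta=0$ and $N\in\cat N\subseteq\cat C$.

(c) Let $M\in\cat B$ and write $M=\im\hat g$ with $g\colon a\to b$ in $\cat K$. Complete the adjoint $\xi\colon a\otimes b^\vee\to\unit$ of $g$ to a triangle with next map $\eta\colon\unit\to c$, and put $N=\im\hat\xi=\ker\hat\eta$. We have $\xi=\mathrm{ev}\circ(g\otimes b^\vee)$ and $g=(\xi\otimes b)\circ(a\otimes\mathrm{coev})$. So $N$ is a quotient of $M\otimes\widehat{b^\vee}$, and $M$ is a subobject of $N\otimes\hat b$. The first fact gives $\eta\in\Mono(\cat B)\subseteq\Mono(\cat B')$, so that $N\in\cat B'$. The second then gives $M\in\cat B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homological}]
Let $\cat C\in\Spc^h(\cat S_i^c)$ and let $\eta\colon\unit\to c$ be a map in $\cat T^c$. As the functor induced by $f_i^*$ is exact, we have
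\begin{equation}\label{eq:mono}
\eta\in\Mono(\varphi^h(\cat C))\iff f_i^*(\eta)\in\Mono(\cat C).
\end{equation}

Suppose that the family is jointly nil-conservative, and let $\cat B\in\Spc^h(\cat T^c)$. By Lemmas~\ref{lem:serre}(a) and~\ref{lem:ring}, there is a nonzero ring $R$ whose unit factors through every map in $\Mono(\cat B)$. Choose $i$ with $f_i^*(R)\neq0$. Then $f_i^*(\Mono(\cat B))$ contains no zero map, so it is admissible. By Lemma~\ref{lem:serre}(b), it lies in $\Mono(\cat C)$ for some $\cat C\in\Spc^h(\cat S_i^c)$. Now \eqref{eq:mono} and Lemma~\ref{lem:serre}(c) give $\cat B\subseteq\varphi^h(\cat C)$, and equality holds because $\cat B$ is maximal.

Conversely, suppose that $\varphi^h$ is surjective, and let $u\colon\unit\to R$ be a nonzero weak ring. By induction $R\otimes u^{\otimes n}$ is a split monomorphism, so $u^{\otimes n}\neq0$ for all $n\geq0$. The maps $\eta\colon\unit\to c$ in $\cat T^c$ through which some $u^{\otimes n}$ factors therefore form an admissible class $U$. By Lemma~\ref{lem:serre}(b) and surjectivity, $U\subseteq\Mono(\varphi^h(\cat C))$ for some $i$ and some $\cat C\in\Spc^h(\cat S_i^c)$. By \eqref{eq:mono} and Lemma~\ref{lem:serre}(a), we have $f_i^*(\eta)\neq0$ for all $\eta\in U$.

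Assume that $f_i^*(R)=0$, and let $\xi\colon w\to\unit$ be the fiber of $u$. Then $f_i^*(\xi)$ has an inverse $\sigma\colon\unit\to f_i^*(w)$. Every coproduct-preserving homological functor $H\colon\cat T\to\mathrm{Ab}$ satisfies $H(w)\cong\colim H(d)$, the colimit being over all maps $d\to w$ with $d$ compact; see \cite[Section 2.3]{HPS97} or \cite[Proposition 2.3]{Kra00}. Applying this to $\Hom(\unit,f_i^*(-))$, we find $g\colon d\to w$ with $d$ compact such that $\sigma$ factors through $f_i^*(g)$. Thus $f_i^*(\xi g)$ is a split epimorphism. Complete $\xi g\colon d\to\unit$ to a triangle with next map $\eta\colon\unit\to c$. Then $f_i^*(\eta)=0$. But $u\xi g=0$, so $u$ factors through $\eta$ and $\eta\in U$. This contradiction shows that $f_i^*(R)\neq0$.
\end{proof}

\end{document}
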